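\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp blow-up criteria for an abstract heat equation]{Sharp criteria for blow-up in an abstract semilinear heat equation with convex source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative mild solutions of $u'=Lu+f(u)$, where $L$ generates an arbitrary sub-Markovian semigroup on an $L^p$ space and $f$ is a convex source. We give a condition on the linear evolution which is necessary and sufficient for solvability, up to a constant factor in the initial value, and we determine exactly for which $f$ it characterizes global solvability for small data. For the remaining $f$ we prove a multi-scale blow-up criterion whose first step is the theorem of Lenz, Schmidt and Zimmermann. The applications include an integral volume and capacity test on manifolds, graphs and non-local Dirichlet spaces, and an exact blow-up dichotomy for all L\'evy generators on $\R^N$ and all continuous-time random walks on groups.
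\end{abstract}

\maketitle

\section{Introduction}

In a medium which both conducts and produces heat, the temperature is governed by an equation of the form
\[ u'=Lu+f(u),\qquad u(0)=a\ge 0 . \]
The operator $L$ spreads the heat out, and the convex source $f$ amplifies it where it is concentrated. If the source prevails, the solution ceases to exist after a finite time, and one speaks of blow-up. This paper is about the exact borderline between the two outcomes.

For $L=\Delta$ on $\R^N$ and $f(s)=s^q$, Fujita \cite{Fuj} found the critical exponent $1+2/N$. That blow-up also occurs at this exponent was shown in \cite{Hay,Sug,KST}. For $L=-(-\Delta)^{\beta/2}$ and convex $f$ obeying an additional scaling hypothesis, Laister and Sier\.z\k{e}ga \cite{LS} proved that all nontrivial solutions blow up if and only if
\begin{equation}\label{eq:LS}
 \int_0^1 f(s)\,s^{-2-\beta/N}\dd s=\infty .
\end{equation}

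Lenz, Schmidt and Zimmermann \cite{LSZ} treated the generator of an arbitrary sub-Markovian semigroup $S$ on $L^p(X,m)$. With $F(t)=\int_t^\infty \dd s/f(s)$, their main theorem says that no solution exists on $[0,T]$ if
\begin{equation}\label{eq:LSZ}
 \frac1{m(G)}\int_G S(T)a\dd m>F^{-1}(T)
\end{equation}
for a set $G$ of finite positive measure. This condition involves the diffusion at a single time. It is not necessary for blow-up, and for small data it misses the critical exponent on $\R^N$. Castillo, Freire and Loayza \cite{CFL} and Meglioli and Punzo \cite{MP} obtained versions with time-dependent coefficients and separate sufficient conditions for global existence. They reach critical exponents under further assumptions on the semigroup.

For $f(s)=s^q$, sharp geometric conditions have recently become available. Gu, Hao, Huang and Sun \cite{GHHS} on graphs, and Qin and Sun \cite{QS} on complete manifolds, proved that $\int^\infty r\,m(B_r)^{1-q}\dd r=\infty$ excludes nontrivial global supersolutions. The first of these papers also has a refinement involving capacities. For general sources, a test like \eqref{eq:LS} was obtained on metric graphs in \cite{MG}, using the scaling argument of \cite{LS}.

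We work in the full generality of \cite{LSZ}. Our main result, Theorem~\ref{thm:main}, shows that for bounded $a$ solvability is decided, up to a constant factor in $a$, by the inequality
\begin{equation}\label{eq:K}
 \int_0^t S(t-s)f(S(s)a)\dd s\le C\,S(t)a .
\end{equation}
It requires that $f$ be superlinear near $0$ in the sense of condition (f4) below. The theorem also shows that the characterization is false for every $f$ violating (f4). For such $f$ we do not obtain a characterization on arbitrary spaces. We prove instead an iterated form of \eqref{eq:LSZ}, Theorem~\ref{thm:iter}, which needs no hypothesis beyond those of \cite{LSZ}. These theorems have the following consequences.
\begin{itemize}
\item The volume test of \cite{GHHS,QS} holds for every source with (f4) and for local as well as non-local Dirichlet forms. The logarithmic capacity factor of \cite{GHHS} can be replaced by a power (Theorem~\ref{thm:vol}).
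\item For a convolution semigroup with maximal density $\psi(t)$, all nontrivial solutions blow up if and only if $\int^\infty f(\eps\psi)/\psi\dd t=\infty$ for all $\eps>0$. This holds for every such semigroup if $f$ satisfies (f4), and it holds for every $f$ precisely when $\psi$ is doubling (Theorem~\ref{thm:group}).
\item The scaling hypothesis of \cite{LS} is superfluous, also on metric measure spaces (Theorem~\ref{thm:mms}).
\end{itemize}

For powers, criteria of the type \eqref{eq:K} are well established. They go back to Kalton and Verbitsky \cite{KV} and to Brezis and Cabr\'e \cite{BC} in the elliptic case; see \cite{GV} for integral operators and \cite{MPS} for parabolic inequalities on manifolds. We borrow from \cite{BC} the idea of applying a concave function to the quotient of the solution and the linear solution. A different characterization, by duality against all test functions, is due to Baras and Pierre \cite{BP}. To our knowledge, the present form for general semigroups and sources, its exact range of validity, and the three consequences above are new.

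Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:ex} recalls how solutions are constructed. The abstract results are in Section~\ref{sec:non} and the applications in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $(X,m)$ is a $\sigma$-finite measure space, $1\le p<\infty$, and $S$ is a strongly continuous semigroup on $L^p=L^p(X,m)$ with generator $L$. We assume that $S$ is sub-Markovian, that is, $0\le\phi\le1$ implies $0\le S(t)\phi\le 1$. Inequalities between functions hold almost everywhere. For $a\in L^p_+$ we consider
\begin{equation}\label{eq:ivp}\tag{IVP}
 u'=Lu+f(u),\qquad u(0)=a,\qquad u\ge0 .
\end{equation}
As in \cite{LSZ}, the source $f\colon[0,\infty)\to[0,\infty)$ always has these properties:
\begin{itemize}
\item[(f1)] $f$ is continuous and convex.
\item[(f2)] $f(0)=0$ and $f(s)>0$ for $s>0$.
\item[(f3)] $\int_1^\infty \dd s/f(s)<\infty$.
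\end{itemize}
Then $f$ is increasing and locally Lipschitz, and $F$ is a decreasing bijection of $(0,\infty)$. The function
\[ g(s):=f(s)/s \]
is nondecreasing. A \emph{mild solution} on an interval $I\ni0$ is a map $u\colon I\to L^p_+$ such that, for all $t\in I$, we have $f(u)\in L^1((0,t];L^p)$ and
\[ u(t)=S(t)a+\int_0^tS(t-s)f(u(s))\dd s . \]
It is \emph{global} if $I=[0,\infty)$. We use Jensen's inequality in the following form \cite[Theorem~3.4]{Haa}: if $\phi$ and $f(\phi)$ lie in $L^p_+$, then $f(S(t)\phi)\le S(t)f(\phi)$.

The next condition is imposed only where we say so.
\begin{itemize}
\item[(f4)] There is $C$ such that $\int_0^s g(r)\dd r/r\le Cg(s)$ for $0<s\le1$.
\end{itemize}
It holds whenever $f(s)/s^q$ is nondecreasing near $0$ for some $q>1$. It fails if $f'(0)>0$, or if $f(s)=s/|\log s|$ near $0$. For $b>0$ and $w\ge1$ put
\[ \theta_b(w):=\sup_{0<s\le b}\frac{f(s)}{f(ws)},\qquad \kappa_b:=\int_1^\infty\theta_b(w)\dd w . \]
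The function $\theta_b$ is nonincreasing. For $f(s)=s^q$ we have $\kappa_b=1/(q-1)$.

\begin{lemma}\label{lem:f4}
Assume (f4). There is $\nu>0$ such that for every $b>0$, with some constant $C_b$,
\begin{equation}\label{eq:nu}
 g(r)\le C_b\,(r/s)^\nu g(s)\qquad\text{for }0<r\le s\le b .
\end{equation}
Moreover, $\kappa_b<\infty$, and $w\theta_b(w)\to0$ as $w\to\infty$.
\end{lemma}

\begin{proof}
Let $H(s)=\int_0^sg(r)\dd r/r$ and $\nu=1/C$. On $(0,1]$ we have $sH'\ge\nu H$, so $s^{-\nu}H(s)$ is nondecreasing. For $er\le s\le1$ this gives
\[ g(r)\le H(er)\le(er/s)^\nu H(s)\le C(er/s)^\nu g(s). \]
The other cases of \eqref{eq:nu} follow by monotonicity of $g$.

If $s\le b/\sqrt w$, then $g(s)\le C_bw^{-\nu/2}g(\sqrt w s)\le C_bw^{-\nu/2}g(ws)$. If $b/\sqrt w<s\le b$, then $g(s)/g(ws)\le g(b)/g(b\sqrt w)$. Hence
\[ \theta_b(w)\le C_bw^{-1-\nu/2}+\frac{g(b)}{w\,g(b\sqrt w)} . \]
The last term has integral $2g(b)F(b)$, so $\kappa_b<\infty$. Since $\theta_b$ is monotone and integrable, $w\theta_b(w)\to0$.
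\end{proof}

\section{Existence of solutions}\label{sec:ex}

We need the classical supersolution method; compare \cite{Wei,CFL}.

\begin{proposition}\label{prop:ex}
Let $a\in L^p_+\cap L^\infty$, and let $M\colon[0,T)\to[1,\infty)$ be continuous with
\begin{equation}\label{eq:super}
 S(t)a+\int_0^tS(t-s)f\big(M(s)S(s)a\big)\dd s\le M(t)S(t)a\qquad\text{for }t<T .
\end{equation}
Then \eqref{eq:ivp} has a mild solution $u$ on $[0,T)$ with $u(t)\le M(t)S(t)a$.

If $\psi>0$ is measurable and $\|S(t)a\|_\infty\le\psi(t)$, then \eqref{eq:super} follows from
\[ 1+\int_0^tg(M\psi)M\dd s\le M(t). \]
In particular, if $\int_0^\infty g(\eps\psi)\dd t<\infty$ for some $\eps>0$, then all small multiples of $a$ have global solutions.
\end{proposition}

\begin{proof}
Put $u_0=0$ and $u_{n+1}(t)=S(t)a+\int_0^tS(t-s)f(u_n(s))\dd s$. This sequence increases and stays below $M(t)S(t)a$. As $f$ is Lipschitz on bounded sets, dominated convergence shows that the limit is a mild solution.

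The second claim follows from $f(MS(s)a)\le g(M\psi)MS(s)a$. In the last claim, finiteness of the integral forces $g(0+)=0$. Hence $\int_0^\infty g(2\eps'\psi)\dd t\le1/2$ for small $\eps'$, and we take $M=2$ for the initial value $\eps'a$.
\end{proof}

\section{Non-existence of global solutions}\label{sec:non}

\subsection{A necessary and sufficient condition}

For $a\in L^p_+\cap L^\infty$ and $T\in(0,\infty]$, let $N_T(a)\in[0,\infty]$ be the least $C$ such that \eqref{eq:K} holds for all $t<T$.

\begin{theorem}\label{thm:main}
Assume (f4). Let $b>0$, $T\in(0,\infty]$ and $a\in L^p$ with $0\le a\le b$.
\begin{itemize}
\item[(a)] If $N_T(a)>\kappa_b$, then no initial value $\ge a$ has a mild solution on $[0,T)$.
\item[(b)] If $N_T(a)\le C<\infty$, then $\eps a$ has a bounded mild solution on $[0,T)$ for all $\eps\in(0,\eps_0]$. Here $\eps_0>0$ depends only on $f$, $b$ and $C$.
\end{itemize}
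In particular,
\begin{equation}\label{eq:equiv}
 \eps a\text{ has a global solution for some }\eps>0\iff N_\infty(\eps a)<\infty\text{ for some }\eps>0 .
\end{equation}
Conversely, if $f$ does not satisfy (f4), then \eqref{eq:equiv} fails for some symmetric sub-Markovian semigroup and some bounded $a$.
\end{theorem}

\begin{remarks}
(a) Take $C=\kappa_b$. Solvability for $a$ implies $N_T(a)\le\kappa_b$, and this implies solvability for $\eps_0a$. The factor $\eps_0$ does not depend on $X$, $S$ or $T$.

(b) Let $f(s)=s^q$. By Jensen's inequality, the left side of \eqref{eq:K} is at least $t(S(t)a)^q$. So \eqref{eq:K} with $C=1/(q-1)$ implies $S(t)a\le F^{-1}(t)$, and we recover \eqref{eq:LSZ} with the same constant.
\end{remarks}

The proof rests on a pointwise form of the argument of \cite{LSZ}, which we shall apply on short time intervals.

\begin{lemma}\label{lem:step}
Let $u$ be a mild solution on $[0,t]$, let $0\le s<t$, and put $\tau=t-s$ and $U=S(\tau)u(s)$. Then
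\[ u(t)-U=\int_s^tS(t-r)f(u(r))\dd r\ge\tau f(U),\qquad \int_U^{u(t)}\frac{\dd y}{f(y)}\ge\tau\ \text{ on }\{U>0\}. \]
In particular, $U\le F^{-1}(\tau)$.
\end{lemma}

\begin{proof}
Let $J(r)=S(t-r)u(r)$ and $K(r)=S(t-r)f(u(r))$. Then $J(r)=U+\int_s^rK$, and $K\ge f(J)$ by Jensen's inequality. Choose a jointly measurable version of $K$. By Fubini's theorem, for almost every $x$ the function $j(r)=U(x)+\int_s^rK(\rho,x)\dd\rho$ is absolutely continuous, with $j(t)=u(t)(x)$ and $j'\ge f(j)$ almost everywhere. Integrating $j'\ge f(j(s))$ and $j'/f(j)\ge1$ gives the claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h(t)=S(t)a$, so that $0\le h\le b$.

(a) Let $u$ be a mild solution on $[0,T)$ with $u(0)\ge a$. Then $u\ge h$. Put $\varphi(w)=\int_1^w\theta_b$ and
\[ \Phi(v,k)=k\,\varphi(v/k)=\int_k^v\theta_b(y/k)\dd y\quad\text{for }v\ge k>0,\qquad\Phi(v,0)=0 . \]
Since $\varphi$ is concave and $\theta_b(w)\to0$, on $\{v\ge k\ge0\}$ the function $\Phi$ is the infimum of the countably many linear functions
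\[ \theta_b(w)\,v+\big(\varphi(w)-w\theta_b(w)\big)k,\qquad w\in\mathbb Q,\ w\ge1 . \]
Let $z(t)=\Phi(u(t),h(t))$, so that $0\le z\le\kappa_bh$. With $s,t,\tau,U$ as in Lemma~\ref{lem:step}, positivity and linearity of $S(\tau)$ give $S(\tau)z(s)\le\Phi(U,h(t))$.

By definition, $\theta_b(y/k)\ge f(k)/f(y)$ for $0<k\le b$ and $y\ge k$. As $U\ge h(t)$, Lemma~\ref{lem:step} yields on $\{h(t)>0\}$
\[ z(t)-\Phi(U,h(t))=\int_U^{u(t)}\theta_b\big(y/h(t)\big)\dd y\ge\tau f(h(t)) . \]
On $\{h(t)=0\}$ both sides vanish. Hence
\begin{equation}\label{eq:z}
 z(t)\ge S(\tau)z(s)+\tau f(h(t)) .
\end{equation}
Iterating with $\tau=t/n$, we obtain
\[ \kappa_bh(t)\ge\sum_{i=1}^n\tau S(t-i\tau)f(h(i\tau)). \]
The right side is a Riemann sum of a continuous $L^p$-valued function. Letting $n\to\infty$ gives $N_T(a)\le\kappa_b$.

(b) Let $w=1/(2\eps)\ge1$. Then $f(2\eps h)\le\theta_b(w)f(h)$, so
\[ \eps h(t)+\int_0^tS(t-s)f(2\eps h(s))\dd s\le\big(\eps+C\theta_b(w)\big)h(t). \]
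By Lemma~\ref{lem:f4}, $Cw\theta_b(w)\le1/2$ for large $w$, and then the right side is at most $2\eps h(t)$. Apply Proposition~\ref{prop:ex} with $M=2$.

For the converse, let $X=(0,1)$ with Lebesgue measure, $S(t)\phi=e^{-tg}\phi$ and $a(x)=x$. Then $La+f(a)=0$, so $u\equiv a$ is a global solution. On the other hand,
\[ N_\infty(\eps a)=\sup_{0<x<1}\int_0^\infty g\big(\eps xe^{-sg(x)}\big)\dd s=\sup_{0<x<1}\frac1{g(x)}\int_0^{\eps x}g(r)\frac{\dd r}r . \]
Replacing the upper limit $\eps x$ by $x$ changes the last quotient by at most $|\log\eps|$ if $\eps\le1$, and $N_\infty(\eps a)$ increases with $\eps$. So if (f4) fails, then $N_\infty(\eps a)=\infty$ for all $\eps>0$.
\end{proof}

We call $S$ \emph{$L^1$-contractive} if $\|S(t)\phi\|_1\le\|\phi\|_1$ for $\phi\in L^p_+\cap L^1$. Symmetric sub-Markovian semigroups have this property.

\begin{corollary}\label{cor:L1}
Assume (f4) and let $S$ be $L^1$-contractive. If \eqref{eq:ivp} has a global solution, then every $a_0\in L^1$ with $0\le a_0\le\min\{a,b\}$ satisfies
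\[ \int_0^\infty\!\!\int_Xf(S(t)a_0)\dd m\dd t\le\kappa_b\|a_0\|_1 . \]
\end{corollary}

\begin{proof}
Use the preceding proof with $h(t)=S(t)a_0$, and put $\tilde z=\kappa_bh-z\ge0$. By \eqref{eq:z},
\[ \|\tilde z(t)\|_1+\tau\|f(h(t))\|_1\le\|\tilde z(s)\|_1 . \]
Hence $\tau\sum_{i\ge1}\|f(h(i\tau))\|_1\le\kappa_b\|a_0\|_1$. By Jensen's inequality $\|f(h(t))\|_1$ is nonincreasing, so the left side dominates the integral over $(\tau,\infty)$. Let $\tau\to0$.
\end{proof}

For powers on graphs, a criterion of this kind was proved by a different method in \cite[Section~2]{GHHS}. The next corollary displays the gain over \eqref{eq:LSZ}, which only gives $R(t)\le1$.

\begin{corollary}\label{cor:diag}
Let $f(s)=s^q$ with $q>1$, let $S$ be $L^1$-contractive, and let $0\neq a\in L^1_+\cap L^\infty$ have a global solution. Then
\[ \int_0^\infty R(t)^{\max\{1,q-1\}}\frac{\dd t}t\le1,\qquad\text{where }R(t):=\frac{\|S(t)a\|_2^2}{\|a\|_1F^{-1}(t)} . \]
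\end{corollary}

\begin{proof}
Let $h=S(t)a$, and recall that $F^{-1}(t)^{1-q}=(q-1)t$. For $q\le2$, Lemma~\ref{lem:step} gives $\|h\|_2^2\le F^{-1}(t)^{2-q}\|h\|_q^q$. For $q\ge2$, H\"older's inequality gives $\|h\|_2^{2(q-1)}\le\|a\|_1^{q-2}\|h\|_q^q$. In both cases $R(t)^{\max\{1,q-1\}}\le(q-1)t\|h\|_q^q/\|a\|_1$. Now apply Corollary~\ref{cor:L1}.
\end{proof}

\begin{remark}
On a connected graph with heat kernel $p_t$, take $a$ to be a multiple of $\one_{\{o\}}$. Since $p_t(o,o)$ decreases, all nontrivial solutions blow up as soon as $\limsup_{t\to\infty}t^{1/(q-1)}p_t(o,o)>0$. The argument of \cite{LSZ} needs this limit superior to be infinite.
\end{remark}

\subsection{General convex sources}

We now drop (f4). The idea is to follow the heat through a sequence of regions and to add up what the reaction contributes in each of them.

Let $0=T_0<T_1<T_2<\dots$ and $\tau_k=T_k-T_{k-1}$. Let $\zeta_k\in L^1\cap L^\infty$ be nonnegative, and let $V_k>0$ satisfy $\|\zeta_k\|_1\le V_k$. Assume that for some $c>0$
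\begin{equation}\label{eq:chain}
 \int\zeta_nS(T_n-T_k)\phi\dd m\ge c\int\zeta_k\phi\dd m\qquad\text{for }1\le k<n,\ \phi\in L^p_+ .
\end{equation}
For $\zeta_k=\one_{G_k}$, this says that a fixed fraction of the heat in $G_k$ at time $T_k$ is found in $G_n$ at time $T_n$. Define recursively
\[ M_n:=\int\zeta_nS(T_n)a\dd m+c\sum_{k=1}^{n-1}\tau_kV_kf(M_k/V_k). \]

\begin{theorem}\label{thm:iter}
If $M_n/V_n>F^{-1}(\tau_n)$ for some $n$, then \eqref{eq:ivp} has no mild solution on $[0,T_n]$.
\end{theorem}

For $n=1$, $\zeta_1=\one_G$ and $V_1=m(G)$, this is the criterion \eqref{eq:LSZ}.

\begin{proof}
Let $u$ be a solution on $[0,T_n]$, and put $U_k=S(\tau_k)u(T_{k-1})$. Split the integral in the definition of $u(T_{j-1})$ at the times $T_k$. Lemma~\ref{lem:step} gives, for $j\le n$,
\[ U_j\ge S(T_j)a+\sum_{k=1}^{j-1}\tau_kS(T_j-T_k)f(U_k). \]
Since $f(0)=0$, Jensen's inequality holds for the sub-probability measure $V_k^{-1}\zeta_km$. Thus
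\[ \int\zeta_kf(U_k)\dd m\ge V_kf\Big(V_k^{-1}\int\zeta_kU_k\dd m\Big). \]
By \eqref{eq:chain} and induction, $\int\zeta_jU_j\dd m\ge M_j$ for $j\le n$. As $U_n\le F^{-1}(\tau_n)$, we conclude that $M_n\le V_nF^{-1}(\tau_n)$.
\end{proof}

\begin{corollary}\label{cor:iter}
Assume in addition that $T_{k+1}\ge2T_k$, that $V_{k+1}\le DV_k$ for some $D>1$, and that $\int\zeta_1S(T_1)a\dd m>0$. If \eqref{eq:ivp} has a global solution, then $\sum_kT_k\,g(\eps/V_k)<\infty$ for some $\eps>0$.
\end{corollary}

\begin{proof}
Let $\eps=\min\{1,c\}\int\zeta_1S(T_1)a\dd m$, and define
\[ W_1=\eps,\qquad y_n=W_n/V_n,\qquad b_n=c\tau_ng(y_n),\qquad W_{n+1}=(1+b_n)W_n . \]
Then $W_n=\eps+c\sum_{k<n}\tau_kV_kf(W_k/V_k)$, so $W_n\le M_n$ by \eqref{eq:chain} and induction. Note that $\tau_n$ increases and $\tau_n\ge T_n/2$. By Theorem~\ref{thm:iter}, $y_n\to0$.

If $b_n\ge D$ for some $n$, then $y_{n+1}\ge y_n$ and $b_{n+1}\ge D$, and so on, which contradicts $y_n\to0$. So $b_n<D$ for all $n$. Choose $\delta$ with $D^\delta=\sqrt2$. Then $W_n^{-\delta}-W_{n+1}^{-\delta}\ge c'b_nW_n^{-\delta}$ with some $c'>0$, and therefore
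\[ \sum_kT_k\,g(y_k)W_k^{-\delta}<\infty . \]
(For powers, this telescoping is also used in \cite[Lemma~2.1]{QS}.)

Given $n$, let $k=k(n)$ be the largest index with $y_k\ge\eps/V_n$. Then $k\ge n$ and $W_k\le y_{k+1}V_{k+1}\le\eps D^{k+1-n}$. Hence
\[ T_n\,g(\eps/V_n)\le2^{n-k}T_k\,g(y_k)\le\sqrt2\,\eps^\delta\,2^{(n-k)/2}\,T_k\,g(y_k)W_k^{-\delta}. \]
Since $\sum_{n\le k}2^{(n-k)/2}$ is bounded in $k$, summation over $n$ finishes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Laplacians on manifolds and graphs}

Both cases, and non-local operators too, are covered by Dirichlet forms; see \cite{FOT}, and \cite{BH} for the chain rule with Lipschitz functions. Let $S$ be the semigroup of a regular symmetric Dirichlet form without killing part,
\[ \E(\phi,\chi)=\int\dd\Gamma^c(\phi,\chi)+\frac12\iint(\phi(x)-\phi(y))(\chi(x)-\chi(y))\,J(\mathrm dx,\mathrm dy). \]
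We write $\E(\phi)=\E(\phi,\phi)$ and
\[ \Gamma(\phi)(\mathrm dx)=\Gamma^c(\phi,\phi)(\mathrm dx)+\frac12\int_{y\in X}(\phi(x)-\phi(y))^2J(\mathrm dx,\mathrm dy). \]
Let $V>0$ and $\Lambda\ge1$ be measurable functions. We assume the following.
\begin{itemize}
\item[(V)] For all large $r$ there are $\xi_r,\eta_r\in D(\E)\cap C_c(X)$ with $0\le\xi_r\le\eta_r\le1$ and
\[ \Gamma(\xi_r)\le r^{-2}m,\qquad m(\supp\eta_r)\le V(r),\qquad\E(\eta_r)\le\frac{2V(r)}{r^2\Lambda(r)} . \]
Moreover, $\xi_r\to1$ pointwise as $r\to\infty$.
\end{itemize}
If $\eta_r=\xi_r$ and $\Lambda=1$, the energy bound is automatic, because $\E(\xi_r)\le2\Gamma(\xi_r)(\supp\xi_r)$.

\begin{theorem}\label{thm:vol}
Assume (f4) and (V). Let $\nu$ be as in \eqref{eq:nu}, and let $0\le\sigma<\min\{1,\nu\}$. If
\begin{equation}\label{eq:vol}
 \int^\infty r\,V(r)\,f\Big(\frac\eps{V(r)}\Big)\Lambda(r)^\sigma\dd r=\infty\qquad\text{for every }\eps>0,
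\end{equation}
then no nontrivial $a\in L^p_+$ has a global mild solution.
\end{theorem}

\begin{remarks}
(a) Let $X$ be a complete connected weighted manifold, or a graph $b$ over $(X,m)$ with a metric $d$ that has finite balls and satisfies $\sum_yb(x,y)d(x,y)^2\le m(x)$. Let $B_r$ be the closed ball about $o$. Then (V) holds with $\xi_r=\eta_r=(1-d(o,\cdot)/r)_+$, $V(r)=m(B_r)$ and $\Lambda=1$. For $f(s)=s^q$, \eqref{eq:vol} is the condition of \cite{GHHS,QS}. Those papers deal with supersolutions, whereas we keep to mild solutions.

(b) In the same situation, let $\mathrm{cap}(r)$ be the capacity of $B_r$ relative to $B_{2r}$. Taking for $\eta_r$ an almost optimal test function, we may use
\[ V(r)=m(B_{2r}),\qquad\Lambda(r)=\max\Big\{1,\frac{m(B_{2r})}{r^2\,\mathrm{cap}(r)}\Big\}. \]
For $f(s)=s^q$, every $\sigma<\min\{1,q-1\}$ is allowed. The capacity--volume criterion \cite[Theorem~1.2]{GHHS} has $\log(1+\Lambda)$ in place of $\Lambda^\sigma$.

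(c) Let $X$ be a metric space with compact balls, and let $\E$ be the pure jump form with a symmetric kernel $j$, defined by closure from the Lipschitz functions of compact support. Suppose that $\int\min\{1,d(x,y)^2/R^2\}j(x,y)\dd m(y)\le CR^{-\beta}$ for all $x$ and $R\ge1$. With $\xi_r=(1-d(o,\cdot)/R)_+$ and $r^2=R^\beta/C$, the condition becomes $\int^\infty R^{\beta-1}g(\eps/m(B_R))\dd R=\infty$. No lower bound on $j$ is needed.
\end{remarks}

\begin{proof}
Suppose that there is a global solution. Choose $0\le a_0\le\min\{a,1\}$ with $A:=\|a_0\|_1\in(0,\infty)$, and put $h(t)=S(t)a_0$. Fix $\gamma$ with $\sigma<\gamma<\min\{1,\nu\}$, and define the nonincreasing function
\[ I(y)=\int_0^\infty\!\!\int_{\{h>y\}}h\,(h/y)^\gamma\dd m\dd t . \]
By \eqref{eq:nu}, $\int_0^sg(y)(s/y)^\gamma\dd y/y\le Cg(s)$ for $s\le1$. So Tonelli's theorem and Corollary~\ref{cor:L1} give
\begin{equation}\label{eq:Ifin}
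 \int_0^\infty g(y)I(y)\frac{\dd y}y\le C\int_0^\infty\!\!\int_Xf(h)\dd m\dd t<\infty .
\end{equation}
We shall bound $I$ from below by estimating how fast heat can leave $\supp\eta_r$. The method is in the spirit of Nash's moment bound \cite{Nas}.

\emph{Step 1: three flux estimates.} Let $\beta\ge0$ be bounded, Lipschitz and nondecreasing with $\beta(0)=0$. Differentiating $\int_X\int_0^{h(t)}\beta(\rho)\dd\rho\dd m$ in $t$ gives
\begin{equation}\label{eq:ent}
 \int_0^\infty\E(h,\beta(h))\dd t\le A\sup\beta .
\end{equation}
Fix $s>0$ and write $h=h\wedge s+v$ with $v=(h-s)_+$. Since $\E(h\wedge s)\le\E(h,h\wedge s)$, \eqref{eq:ent} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:low}
 \int_0^{t}|\E(h\wedge s,\eta_r)|\dd t'\le\big(sAt\,\E(\eta_r)\big)^{1/2}.
\end{equation}

Next, $v(t+\tau)\le S(\tau)v(t)$, so $\|v(t)\|_1$ is nonincreasing. Let $0\le\chi\in D(\E)$. The function $\int\chi v\dd m$ is locally Lipschitz in $t>0$, and its derivative is at most $-\E(v,\chi)$. Hence
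\begin{equation}\label{eq:sub}
 \int_{t'}^{t''}\E(v,\chi)\dd t\le\int\chi\,v(t')\dd m\qquad\text{for }0\le t'<t'' .
\end{equation}

Finally, put $W(y)=y(y/s)^\gamma\one_{\{y>s\}}$ and $\beta(y)=\int_s^{y\vee s}\dd\rho/W(\rho)\le1/\gamma$. As $W$ is nondecreasing, for all $y,y'\ge0$
\[ \big((y-s)_+-(y'-s)_+\big)^2\le(y-y')\big(\beta(y)-\beta(y')\big)\big(W(y)+W(y')\big). \]
Use this for the jump part and the chain rule for the local part. The Cauchy--Schwarz inequality then gives $\E(v,\xi_r)^2\le2\E(h,\beta(h))\int W(h)\dd\Gamma(\xi_r)$. With \eqref{eq:ent} and (V),
\begin{equation}\label{eq:high}
 \int_0^\infty|\E(v,\xi_r)|\dd t\le r^{-1}\big(2AI(s)/\gamma\big)^{1/2}.
\end{equation}

\emph{Step 2: there are $\eps,r_0>0$ such that}
\begin{equation}\label{eq:Ilow}
 I\big(\eps/V(r)\big)\ge\tfrac\eps2\,r^2\Lambda(r)^\gamma\qquad\text{for }r\ge r_0 .
\end{equation}
Let $y=\eps/V(r)$, and choose $n\ge0$ with $2^n\le\Lambda(r)^\gamma<2^{n+1}$. For $0\le j\le n$ put
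\[ t_j=2^jr^2,\qquad s_j=2^{(n-j)/\gamma}y,\qquad v_j=(h-s_j)_+, \]
and let $t_{-1}=0$. Suppose that $I(y)\le\eps t_n$. We have
\[ \int\eta_ra_0\dd m=\int\eta_rh(t_n)\dd m+\sum_{j=0}^n\int_{t_{j-1}}^{t_j}\big(\E(h\wedge s_j,\eta_r)+\E(v_j,\eta_r)\big)\dd t . \]
We estimate the terms on the right in turn.
\begin{itemize}
\item Since $\|v_n\|_1$ is nonincreasing, $\int\eta_rh(t_n)\dd m\le yV(r)+I(y)/t_n\le2\eps$.
\item We have $s_jt_j\E(\eta_r)\le2\eps\,2^{-j(1/\gamma-1)}$. By \eqref{eq:low}, the terms with $h\wedge s_j$ sum to at most $C_\gamma(\eps A)^{1/2}$.
\item For $j=0$, split $\eta_r=(\eta_r-\xi_r)+\xi_r$ and note that $I(s_0)\le2^{-n}I(y)\le\eps r^2$. By \eqref{eq:sub} and \eqref{eq:high}, the term with $v_0$ is at most $\int(\eta_r-\xi_r)a_0\dd m+(2\eps A/\gamma)^{1/2}$.
\item For $j\ge1$, by \eqref{eq:sub}, the term with $v_j$ is at most
\[ \|v_j(t_{j-1})\|_1\le\frac4{t_j}\int_{t_j/4}^{t_j/2}\|v_j\|_1\dd t\le\frac4{t_n}\int_{t_j/4}^{t_j/2}\!\int_{\{h>y\}}h(h/y)^\gamma\dd m\dd t . \]
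These terms sum to at most $4\eps$.
\end{itemize}
Altogether, $\int\xi_ra_0\dd m\le6\eps+C_\gamma'(\eps A)^{1/2}$. Fix $\eps$ so small that the right side is less than $A/2$. The left side tends to $A$, so for large $r$ we must have $I(y)>\eps t_n$. This proves \eqref{eq:Ilow}.

\emph{Step 3: summation over the levels.} For $y>0$ let $Q_y=\{r\ge r_0:y\le\eps/V(r)\}$ and $P=2I(y)/\eps$. On $Q_y$ we have $r^2\le r^2\Lambda(r)^\gamma\le P$ by \eqref{eq:Ilow}. Hence
\[ \int_{Q_y}r\Lambda(r)^\sigma\dd r\le\int_0^{\sqrt P}r\,(P/r^2)^{\sigma/\gamma}\dd r=C\,I(y). \]
Since $g(s/e)\le\int_{s/e}^sg(y)\dd y/y$, we obtain
\[ \int_{r_0}^\infty r\,g\Big(\frac\eps{eV(r)}\Big)\Lambda(r)^\sigma\dd r\le C\int_0^\infty g(y)I(y)\frac{\dd y}y . \]
This is finite by \eqref{eq:Ifin}, contrary to \eqref{eq:vol}.
\end{proof}

\subsection{Convolution semigroups on groups}

Let $X$ be a second countable, locally compact, unimodular group with Haar measure $m$. Let $(\mu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of probability measures, with $\mu_0$ the unit mass at the identity, and put $S(t)\phi=\phi*\mu_t$. We do not assume symmetry or any moment condition. We consider two cases.
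\begin{itemize}
\item[(A)] $\mu_1$ has a bounded density. This is automatic if $X$ is countable. For $t\ge1$, let $h(t)$ be the density of $\mu_t$.
\item[(B)] $X=\R^N$ and $(\mu_t)$ is arbitrary. Let $B$ be the closed unit ball and $h(t)=m(B)^{-1}\one_B*\mu_t$.
\end{itemize}
Put $\psi(t)=\|h(t)\|_\infty$ for $t\ge1$. In case (B), this is a multiple of L\'evy's concentration function. The function $\psi$ is positive and nonincreasing. We call it \emph{doubling} if $\psi(t)\le D\psi(2t)$ for some $D$ and all $t\ge1$.

\begin{theorem}\label{thm:group}
Assume that $f$ satisfies (f4) or that $\psi$ is doubling. Then some nontrivial $a\in L^p_+$ has a global mild solution if and only if
\begin{equation}\label{eq:test}
 \int_1^\infty\frac{f(\eps\psi(t))}{\psi(t)}\dd t<\infty\qquad\text{for some }\eps>0 .
\end{equation}
If $\psi$ is not doubling, then this equivalence fails for some $f$ satisfying (f1)--(f3).
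\end{theorem}

\begin{remark}
For $f(s)=s^q$, the condition is $\int_1^\infty\psi(t)^{q-1}\dd t<\infty$, with no restriction on $\psi$. Earlier results for non-local dispersal \cite{Alf} and for Lie groups \cite{RY} rely on a prescribed expansion of the symbol or on heat kernel estimates.
\end{remark}

\begin{proof}
Since $\|S(t)h(1)\|_\infty=\psi(t+1)$, Proposition~\ref{prop:ex} shows that \eqref{eq:test} is sufficient.

For necessity, suppose that $a\neq0$ has a global solution. In case (A) we have $h(2t)=h(t)*h(t)$. In case (B) we have $h(2t)\le C_0\,h(t)*h(t)$, because $\one_B\le C\,\one_B*\one_B$. In both cases $\psi(2t)\le C_0\|h(t)\|_2^2$ with some $C_0\ge1$.

Given $D\ge1$, call $t\ge1$ \emph{good} if $\psi(t)\le D\psi(2t)$, and put $\alpha=1/(2C_0D)$. For good $t$ we have $\|h(t)\|_2^2\ge2\alpha\psi(t)$. Integrating $h^2\le\psi\,(h-\alpha\psi)_++\alpha\psi h$ yields
\begin{equation}\label{eq:good}
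 \int\big(h(t)-\alpha\psi(t)\big)_+\dd m\ge\alpha\qquad\text{for good }t .
\end{equation}

\emph{The case of (f4).} Choose $D$ with $C_bD^{-\nu}\le1/4$, where $b=\psi(1)$. Take a nontrivial integrable $a_0$ with $0\le a_0\le\min\{a,1\}$, and a strictly positive continuous probability density $\chi$. Then $\chi*a_0$ is strictly positive and lower semicontinuous. So there are a compact set $E$ and $c\in(0,1]$ with
\[ \int_{X\setminus E}h(1)\dd m\le\alpha/2,\qquad\chi*a_0\ge c\,\one_Eh(1). \]
It follows that $\chi*S(t-1)a_0\ge c\,S(t-1)(\one_Eh(1))$, and $S(t-1)(\one_Eh(1))$ is within $\alpha/2$ of $h(t)$ in $L^1$.

Put $\ell(t)=g(c\alpha\psi(t))$. By Jensen's inequality, the bound $f(s)\ge g(y)(s-y)_+$, and \eqref{eq:good}, for good $t$
\[ \int f(S(t-1)a_0)\dd m\ge\int f(\chi*S(t-1)a_0)\dd m\ge\frac{c\alpha}2\,\ell(t). \]
By Corollary~\ref{cor:L1}, $\ell$ is integrable over the set of good times. For all other times, $\ell(2t)\le\ell(t)/4$ by \eqref{eq:nu}. Thus for every $T>1$
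\[ \int_1^T\ell\le\int_1^2\ell+2\int_1^T\ell(2t)\dd t\le\int_1^2\ell+2\int_{\rm good}\ell+\frac12\int_1^T\ell . \]
This gives \eqref{eq:test}.

\emph{The doubling case.} Now every $t\ge1$ is good for a suitable $D$. We construct weights satisfying \eqref{eq:chain}. To do so we compare translates of $h$ in $L^2$, a familiar device for random walks on groups.

The function $\omega(t)=\|h(t)\|_2^2$ is continuous, and $0<\omega\le\psi$. Let $\lambda\ge4$. For $n\ge1$ let $T_n$ maximize
\[ \omega(t)+t\lambda^{-n}\psi(\lambda^n/2)\qquad\text{on }[\lambda^n/2,2\lambda^n]. \]
Comparison with the right endpoint shows that $T_n>\lambda^n$. For $k<n$ we therefore have $T_n-T_k\ge\lambda^n/2$, and maximality gives
\[ \omega(T_n-T_k)-\omega(T_n)\le T_k\lambda^{-n}\psi(\lambda^n/2)\le2D^2\lambda^{k-n}\psi(T_n). \]
Since $\mu_{T_k}*h(T_n-T_k)=h(T_n)$, the left side equals the variance
\[ \int\|\delta_x*h(T_n-T_k)-h(T_n)\|_2^2\dd\mu_{T_k}(x). \]
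Consider the closed set
\[ Z_k=\big\{x:\|\delta_x*h(T_n-T_k)-h(T_n)\|_2^2\le\alpha^3\psi(T_n)/16\text{ for all }n>k\big\}. \]
By Chebyshev's inequality we can fix $\lambda$ so large that $\mu_{T_k}(Z_k)\ge1-\alpha/2$ for all $k$.

Let $G_k$ be the intersection of $\{h(T_k)>\alpha\psi(T_k)\}$ with $Z_k$ in case (A), and with $Z_k+B$ in case (B). Then $m(G_k)\le1/(\alpha\psi(T_k))$, and $\int_{G_k}h(T_k)\dd m\ge\alpha/2$ by \eqref{eq:good}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:land}
 \int_{G_n}\delta_x*h(T_n-T_k)\dd m\ge\frac\alpha2-\frac\alpha4=\frac\alpha4\qquad\text{for }x\in Z_k,\ n>k .
\end{equation}
In case (A), this yields \eqref{eq:chain} for $\zeta_k=\one_{G_k}$.

In case (B), put $P(x)=\mu_{T_n-T_k}(G_n-x)$. Then \eqref{eq:land} says that $\one_B*P\ge\alpha m(B)/4$ on $Z_k$. Hence $\one_{2B}*P\ge c_1\one_{G_k}$ with $c_1=\alpha m(B)/4$. Let $\rho(x)=e^{-|x|}$ and $\zeta_k=\rho*\one_{G_k}$. As $\rho\ge c_2\,\rho*\one_{2B}$ for some $c_2>0$, we get
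\[ S(T_n-T_k)^*\zeta_n=\rho*P\ge c_1c_2\,\zeta_k , \]
which is again \eqref{eq:chain}.

In both cases we may take $V_k=C/\psi(T_k)$. Left translates of solutions are solutions, so we may assume that $\int\zeta_1S(T_1)a\dd m>0$. Since $2T_k\le T_{k+1}\le2\lambda T_k$, Corollary~\ref{cor:iter} applies. It gives $\sum_kT_k\,g(\eps\psi(T_k))<\infty$ for some $\eps>0$, and \eqref{eq:test} follows.

\emph{Failure without doubling.} Choose $t_k\ge1$ with $t_{k+1}\ge4t_k$ and $\psi(2t_k)\le e^{-2k-4}y_k$, where $y_k=\psi(t_k)/k$. Put $y_0=e^4\psi(1)$ and
\[ f(s)=(s-y_0)_+^2+\sum_{k\ge1}\frac{(s-y_k)_+}{t_k} . \]
Then (f1)--(f3) hold. For every $\eps>0$,
\[ \int_1^\infty g(\eps\psi)\dd t\ge\sum_k\frac{t_k-1}{t_k}\Big(1-\frac1{\eps k}\Big)_+=\infty . \]
Let $M(t)=\exp\big(\sum_k\min\{t,2t_k\}/t_k\big)$. Then $M\le e^{2k+4}$ on $[0,2t_{k+1}]$ for $k\ge0$. So $M(t)\psi(t+1)$ never exceeds $y_0$, and it is at most $y_k$ for $t\ge2t_k$. Consequently, for almost all $t$,
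\[ g\big(M(t)\psi(t+1)\big)\le\sum_kt_k^{-1}\one_{\{t<2t_k\}}=M'(t)/M(t). \]
By Proposition~\ref{prop:ex}, the initial value $h(1)$ has a global solution.
\end{proof}

\subsection{Laplacians on metric measure spaces with a heat kernel}

Let $(X,d,m)$ be a metric measure space, and let $S$ have a symmetric heat kernel $p_t$. Assume that there are $\beta,c>0$ with
\begin{equation}\label{eq:surv}
 \int_{B(x,t^{1/\beta})}p_t(x,y)\dd m(y)\ge c\qquad\text{for }x\in X,\ t\ge1 .
\end{equation}
This follows, for instance, from the lower bound used in \cite[Section~5.3]{LSZ} together with a matching lower bound on the volume of balls. Fix $o\in X$, and let $V>0$ be nondecreasing with $m(B(o,r))\le V(r)$ and $V(2r)\le CV(r)$ for $r\ge1$.

\begin{theorem}\label{thm:mms}
Let $f$ satisfy (f1)--(f3). If
\[ \int_1^\infty V(t^{1/\beta})\,f\Big(\frac\eps{V(t^{1/\beta})}\Big)\dd t=\infty\qquad\text{for every }\eps>0, \]
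then no nontrivial $a\in L^p_+$ has a global mild solution. The converse holds if $p_t(o,\cdot)\le C/V(t^{1/\beta})$ for $t\ge1$.
\end{theorem}

\begin{proof}
Choose $R$ with $2^{-1/\beta}R+1\le R$. For $k\ge1$ put $T_k=2^{k+k_0}$ and $G_k=B(o,RT_k^{1/\beta})$. If $x\in G_k$ and $n>k$, then $B(x,(T_n-T_k)^{1/\beta})\subseteq G_n$. So \eqref{eq:surv} and symmetry give \eqref{eq:chain} for $\zeta_k=\one_{G_k}$. In the same way,
\[ \int_{G_1}S(T_1)a\dd m\ge c\int_{B(o,(R-1)T_1^{1/\beta})}a\dd m, \]
which is positive for large $k_0$. If $a$ has a global solution, then Corollary~\ref{cor:iter} with $V_k=V(RT_k^{1/\beta})$ and the doubling of $V$ show that the integral is finite for some $\eps$. For the converse, apply Proposition~\ref{prop:ex} to $p_1(o,\cdot)$.
\end{proof}

\begin{remark}
For $V(r)=Cr^N$, the condition of the theorem is \eqref{eq:LS}. Thus the dichotomy of \cite{LS} for the fractional Laplacian holds for every source satisfying (f1)--(f3). The same dichotomy holds on fractals with two-sided sub-Gaussian heat kernel estimates, where $N$ is the volume growth exponent and $\beta$ is the walk dimension.
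\end{remark}

\end{document}
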